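\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}

\title[Torus quotients with primitive automorphisms]{Rationally connected torus quotient threefolds with primitive automorphisms are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso and Truong constructed a rational threefold with a primitive automorphism of positive entropy as a quotient of an abelian threefold. We prove that every rationally connected finite quotient of an abelian threefold $A$ on which an automorphism of $A$ induces a primitive map is rational. There are exactly seven such quotients, and rationality is new for five of them. Primitivity cannot be dropped: we also give a rationally connected quotient of an abelian threefold which has automorphisms of positive entropy and is not rational.
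\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. We state our result in Theorem \ref{main}, after recalling the problem and what is known about it.

\subsection{General Problem.}
A birational selfmap $f$ of a variety $X$ is \emph{imprimitive} if there are dominant rational maps $\varphi:X\dashrightarrow B$ and $g:B\dashrightarrow B$ with $0<\dim B<\dim X$ and $\varphi\circ f=g\circ\varphi$. Otherwise it is \emph{primitive} \cite{Zh09}. We write $\lambda_k(f)$ for the $k$-th dynamical degree.

Oguiso and Truong \cite[Problem 1.1]{OT15} asked for rational manifolds with primitive biregular automorphisms of positive entropy, and gave the first example of dimension three. Oguiso later found examples in all even dimensions \cite{Og16}. In dimension three, Lesieutre \cite{Le15} proved that successive blow-ups of $\PP^3$ along smooth centers give none, and the examples known to us are all of the following kind.

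We say that an automorphism $f$ of a smooth projective threefold $X$ is \emph{of Kummer type} if $X$ is birational to $A/G$, for an abelian threefold $A$ and a finite group $G$ of automorphisms of the variety $A$, in such a way that $f$ is induced by an automorphism of $A$ normalizing $G$. After dividing $A$ by the translations in $G$, we always assume that $G$ contains no non-trivial translation.

\begin{problem}\label{prob}
Which rationally connected threefolds have a primitive automorphism of Kummer type? Which of them are rational?
\end{problem}

\subsection{Rationality of torus quotients.}
The second question is the difficult one. Put $\zeta_n=e^{2\pi\sqrt{-1}/n}$, $\omega=\zeta_3$ and $E_\tau=\C/(\Z+\Z\tau)$, and let $\mu_n$ be the group of $n$-th roots of unity. Two cases are known, both for scalar actions. The quotient $E_\omega^3/\mu_6$ is rational by \cite[Theorem 1.4]{OT15}. The Ueno--Campana threefold $E_{\sqrt{-1}}^3/\mu_4$ is unirational by Catanese, Oguiso and Truong \cite{COT14}, and rational by Colliot-Th\'el\`ene \cite{CT15}. These proofs use the product structure to find a conic bundle, so they do not apply to simple abelian threefolds. For scalar quotients of higher dimension see \cite{COV15}, \cite{Me17}, and for general criteria of uniruledness and rational connectedness see \cite{KL09}.

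\subsection{Main Result.}
Consider the two curves of genus three, with automorphisms,
\begin{align*}
\mathcal C_7&:\ y^2-y=x^7, & (x,y)&\mapsto(\zeta_7x,y),\\
\mathcal C_9&:\ s^2z^3=s^3+1, & (s,z)&\mapsto(\zeta_9^3s,\zeta_9z).
\end{align*}
Let $A_7$ and $A_9$ be their Jacobians. Then $\mu_n$ acts on $A_n$, and so does $\mu_{2n}=\pm\mu_n$. Let also $A_9'=E_\omega^3$, with the action of $\mu_{18}$ generated by $-1$ and
\[
\gamma(z_1,z_2,z_3)=(z_2,z_3,\omega z_1).
\]
We name the functorial resolutions of seven quotients $A/G$ as follows.
\begin{equation}\label{list}
\begin{array}{c|ccccccc}
 &Y_4&Y_6&Y_7&Y_{14}&Y_9&Y_{18}&Y'_{18}\\ \hline
A&E_{\sqrt{-1}}^3&E_\omega^3&A_7&A_7&A_9&A_9&A_9'\\
G&\mu_4&\mu_6&\mu_7&\mu_{14}&\mu_9&\mu_{18}&\mu_{18}
\end{array}
\end{equation}

\begin{theorem}\label{main}
(1) Every smooth projective rationally connected threefold with a primitive automorphism of Kummer type is rational. More precisely, the pair $(A,G)$ is one of those in \eqref{list}, and all seven threefolds in \eqref{list} are rational.

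(2) Each of the seven has a group of automorphisms isomorphic to $\Z^2$ whose non-trivial elements are of Kummer type, primitive, of positive entropy, and satisfy $\lambda_1\ne\lambda_2$. Primitive automorphisms coming from different pairs in \eqref{list} have no birationally conjugate iterates.

(3) The threefold
\[
E_\omega^3/\langle{\rm diag}(-\omega,-\omega,\omega^2)\rangle
\]
has a smooth projective model $W$ which is rationally connected and has automorphisms of Kummer type of positive entropy, but is not rational.
\end{theorem}

This settles Problem \ref{prob}. It also gives five new families of regularizable primitive Cremona transformations of $\PP^3$. Part (3) shows that primitivity cannot be replaced by positive entropy in (1). We know of no earlier rationally connected quotient of an abelian threefold that was proved non-rational.

\begin{remark}
(1) To find equations for $A_7/\mu_7$ and $A_9/\mu_9$ we use the correspondence between line bundles on curves and periodic difference operators, due to van Moerbeke and Mumford \cite{vMM79}. Our model of $A_7$ is a special level set of the periodic Kac--van Moerbeke lattice, whose general level sets are described in \cite{FV01}. We prove directly the cases we need.

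(2) The parametrization of $Y_7$ adapts the classical one, due to Morin and Fano, of a cubic fourfold containing a quartic scroll. The proof of (3) uses the criterion of Clemens and Griffiths \cite{CG72} together with a finite group action, as in Beauville \cite{Be12}.

(3) The Calabi--Yau threefold $X_7$ considered in \cite{Og24} comes from the Jacobian of the Klein quartic, and is different from $Y_7$.
\end{remark}

Sections 2 and 3 contain the five rationality proofs. Part (3) is proved in Section 4. In Section 5 we establish the list \eqref{list} and prove (2).

\section{Rationality of $Y_7$ and $Y_{14}$}

The forms $x^{k-1}dx/(2y-1)$, $k=1,2,3$, show that $\mu_7$ acts on the tangent space of $A_7$ with weights $(1,2,3)$. With $y=sz$, the curve $\mathcal C_9$ is the smooth plane quartic $y^3=s^4+s$. The forms $ds/y^2$, $s\,ds/y^2$, $ds/y$ have weights $4,7,8$, so a suitable generator of $\mu_9$ acts on $A_9$ with weights $(1,2,4)$. In both cases $H_1(A_n,\Z)$ is a $\Z[\zeta_n]$-module of rank one. Since $\mu_n$ has a fixed point on $\mathcal C_n$, we may identify $A_n$ equivariantly with ${\rm Pic}^3(\mathcal C_n)$, which is birational to ${\rm Sym}^3\mathcal C_n$.

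\begin{lemma}\label{inv}
Let $n=7$ or $9$, and let $\iota$ be a birational selfmap of $A_n$ of order two commuting with $\mu_n$. Then $A_n/\langle\mu_n,\iota\rangle\simeq A_n/\mu_{2n}$.
\end{lemma}

\begin{proof}
The map $\iota$ is biregular, of the form $z\mapsto uz+t$. The linear part $u$ commutes with $\mu_n$, so $u\in\Q(\zeta_n)$, and $u=\pm1$. The point $t$ is fixed by $\mu_n$, so it is killed by the norm of $1-\zeta_n$ and has odd order. Hence $u=-1$, and a translation by a multiple of $t$ conjugates $\iota$ to $-1$ and commutes with $\mu_n$.
\end{proof}

For variables $u_j$, $j\in\Z/7$, put
\[
H_1=\sum_j u_j,\qquad H_2=\sum_j(u_ju_{j+2}+u_ju_{j+3}),\qquad H_3=\sum_ju_{j-2}u_ju_{j+2}.
\]

\begin{theorem}\label{model7}
The variety $V=\{H_1=H_2=H_3=0\}\subset\PP^6$ is irreducible and birational to $Y_7$. Its quotient by $\iota:u_j\mapsto u_{-j}$ is birational to $Y_{14}$.
\end{theorem}

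\begin{proof}
Every component of $V$ has dimension at least $3$. On $u_1=u_3=u_5=u_7=0$, the $H_k$ are the elementary symmetric functions of $u_2,u_4,u_6$, so they have no common zero there. Hence $V\cap\{u_7=0\}$ has dimension at most $2$. By symmetry, no component of $V$ lies in a coordinate hyperplane. Thus $V^\circ/\mu_7$ is a dense open subset of $V$, where
\[
V^\circ=\{H_1=H_2=H_3=0,\ u_1\cdots u_7=1\}\subset\C^7 .
\]
For $u\in V^\circ$ write
\[
\begin{pmatrix}a(x)&b(x)\\c(x)&d(x)\end{pmatrix}
=\begin{pmatrix}1&u_1x\\1&0\end{pmatrix}\cdots\begin{pmatrix}1&u_7x\\1&0\end{pmatrix}.
\]
The trace is the sum of $\prod_{j\in I}(u_jx)$ over the subsets $I\subset\Z/7$ with no two adjacent elements. So it equals $1+H_1x+H_2x^2+H_3x^3=1$. The determinant is $-x^7$. Therefore
\[
a^2-a\equiv x^7\pmod c.
\]
The polynomials $a$ and $c$ are the analogous sums over $I\subset\{1,\dots,6\}$ and $I\subset\{2,\dots,6\}$. In particular $a(0)=c(0)=1$, $\deg a\le3$, and $c$ is a cubic with leading coefficient $u_2u_4u_6\neq0$. So the equations $c(x)=0$, $y=a(x)$ define an effective divisor of degree three on $\mathcal C_7$.

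We obtain a morphism $V^\circ\to{\rm Sym}^3\mathcal C_7$, under which $u\mapsto\zeta_7^{-1}u$ corresponds to $x\mapsto\zeta_7x$. It is injective. Indeed, the divisor determines $c$ and $a\bmod c$, hence $a$ because $a(0)=1$. The continued fraction
\[
a/c=1+u_1x/\bigl(1+u_2x/(1+\cdots+u_5x/(1+u_6x))\bigr)
\]
then determines $u_1,\dots,u_6$ one after another, and $H_1=0$ gives $u_7$.

So every component of $V^\circ$ has dimension $3$ and dense image. By injectivity there is only one component, and $V^\circ$ is birational to $A_7$. The last assertion follows from Lemma \ref{inv}.
\end{proof}

On the hyperplane $H_1=0$ introduce coordinates $x_1,\dots,x_6$ by
\[
u_{2j}=\sum_{k=1}^6\zeta_7^{jk}x_k .
\]
Then $\iota$ is $x_k\mapsto x_{7-k}$. Put $t_k=\zeta_7^k+\zeta_7^{-k}$ and
\[
e_1=1+t_3,\qquad e_2=1+t_1,\qquad e_3=1+t_2,\qquad\kappa=-e_3/e_2 .
\]
Let $m_{ij}$ be the minor formed by the columns $i$ and $j$ of
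\[
N=\begin{pmatrix}x_1&x_2&x_4&x_5\\ x_2&\kappa x_3&e_1x_5&\kappa e_1x_6\end{pmatrix}.
\]
These minors define a quartic scroll. The next lemma shows that $V$ contains it.

\begin{lemma}\label{scroll}
The variety $V\subset\PP^5$ is given by
\[
m_{14}=e_3m_{23},\qquad
x_1m_{13}-e_2x_3m_{12}+\kappa^{-1}x_6m_{24}-\frac{e_2}{e_1}x_4m_{34}=0 .
\]
\end{lemma}

\begin{proof}
With $v_j=u_{2j}$ we have $H_2=\sum(v_jv_{j+1}+v_jv_{j+2})$ and $H_3=\sum v_{j-1}v_jv_{j+1}$. Using $1+t_1+t_2+t_3=0$, we get
\begin{align*}
-H_2/7&=-\sum_{k=1}^3(t_k+t_{2k})x_kx_{7-k}=e_1x_1x_6+e_2x_2x_5+e_3x_3x_4,\\
H_3/7&=\sum_{i+j+k\equiv0}\zeta_7^{k-i}x_ix_jx_k\\
&=x_1(e_1x_1x_5-x_2x_4)+x_3(e_2x_2^2+e_3x_1x_3)\\
&\qquad+x_6(e_1x_2x_6-x_3x_5)+x_4(e_2x_5^2+e_3x_4x_6).
\end{align*}
The four brackets are $m_{13}$, $-e_2m_{12}$, $m_{24}/\kappa$ and $-e_2m_{34}/e_1$. Next,
\[
m_{14}=\kappa e_1x_1x_6-x_2x_5,\qquad m_{23}=e_1x_2x_5-\kappa x_3x_4.
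\]
From $t_2t_3=t_1+t_2$ we find $1+e_1e_3=e_3$. This gives $m_{14}-e_3m_{23}=-\kappa H_2/7$.
\end{proof}

\begin{proposition}\label{rat7}
$Y_7$ and $Y_{14}$ are rational.
\end{proposition}

\begin{proof}
Where $m_{12}\ne0$, the columns of $N$ satisfy unique relations
\[
N_3=\alpha N_1+\beta N_2,\qquad N_4=\alpha' N_1+\beta' N_2,
\]
and
\[
(m_{13},m_{23},m_{14},m_{24},m_{34})=m_{12}\,(\beta,-\alpha,\beta',-\alpha',\alpha\beta'-\beta\alpha').
\]
So the quadratic equation of $V$ says $\beta'=-e_3\alpha$. Given $\alpha,\beta,\alpha'$, the two column relations and the cubic equation become five \emph{linear} equations:
\begin{gather*}
x_4=\alpha x_1+\beta x_2,\qquad e_1x_5=\alpha x_2+\beta\kappa x_3,\\
x_5=\alpha'x_1+\beta'x_2,\qquad \kappa e_1x_6=\alpha'x_2+\beta'\kappa x_3,\\
\beta x_1-e_2x_3-\frac{\alpha'}{\kappa}x_6-\frac{e_2}{e_1}(\alpha\beta'-\beta\alpha')x_4=0 .
\end{gather*}
For $(\alpha,\beta,\alpha')=(0,1,0)$ their only solution is $[0:1:0:1:0:0]$, at which $m_{12}\ne0$. Hence for general $(\alpha,\beta,\alpha')$ they have a unique solution in $\PP^5$, and it satisfies $m_{12}\ne0$. This solution lies on $V$ and determines $(\alpha,\beta,\alpha')$. As $V$ is an irreducible threefold, $\C(V)=\C(\alpha,\beta,\alpha')$. So $Y_7$ is rational.

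The involution $\iota$ fixes $m_{23}$, and sends $m_{12}$ to $m_{34}/e_1$ and $m_{13}$ to $m_{24}/\kappa$. Put $p=m_{12}/m_{23}$, $q=m_{13}/m_{23}$, $p'=\iota^*p$ and $q'=\iota^*q$. These four functions generate $\C(V)$. The Pl\"ucker relation identifies $V$ birationally with the affine quadric
\[
e_1pp'-\kappa qq'+e_3=0 .
\]
In terms of $P=p+p'$, $Q=q+q'$, $\delta=p-p'$ and $R=(q-q')/\delta$, this reads
\[
(e_1-\kappa R^2)\,\delta^2=e_1P^2-\kappa Q^2+4e_3 .
\]
Now $\iota$ fixes $P,Q,R$ and changes the sign of $\delta$. Thus $\C(Y_{14})=\C(P,Q,R)$.
\end{proof}

\section{Rationality of $Y_9$, $Y_{18}$ and $Y'_{18}$}

Put $\phi(x)=3x^3-3x+1$, $r=\rho^3$, and
\[
F=(x+y-xy)^2-\frac49\Bigl(\frac{\phi(x)}r+r\phi(y)+9xy-3x-3y+2\Bigr).
\]
Let $T$ be the hypersurface $w^2=F$ in the space with coordinates $(\rho,x,y,w)$, $\rho\ne0$. It is irreducible, since $F$ has a pole of odd order along $\rho=0$.

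\begin{theorem}\label{model9}
$T$ is birational to $Y_9$. Its quotient by
\[
\iota:(\rho,x,y,w)\mapsto(\rho^{-1},y,x,-w)
\]
is birational to $Y_{18}$.
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates on $A_9$.}
Let $o$ and $\infty$ be the points of $\mathcal C_9$ over $s=0$ and $s=\infty$. Then ${\rm div}(s)=3o-3\infty$, the polar divisor of $z$ is $2o+\infty$, and $z^3/s$ has the value $1$ at $\infty$.

Let $L$ be a general line bundle of degree $3$. For each $j\in\Z$, the bundle $L(j\infty-jo)$ has a non-zero section $\psi_j$, unique up to a scalar, and it vanishes neither at $o$ nor at $\infty$. Regard the $\psi_j$ as rational sections of $L$, normalized so that $\psi_{j+1}/(z\psi_j)$ has the value $1$ at $\infty$. Then $\psi_{j+3}=s\psi_j$. By Riemann--Roch, $\psi_{j-2},\dots,\psi_{j+1}$ form a basis of $H^0(L((j+1)\infty-(j-2)o))$. So
\[
z\psi_j=\psi_{j+1}+B_j\psi_j+C_{j+1}\psi_{j-1}+D_{j-1}\psi_{j-2}
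\]
for unique constants $B_j,C_j,D_j$, with $j\in\Z/3$. In other words, the column vector $(\psi_0,\psi_1,\psi_2)$ is an eigenvector, with eigenvalue $z$, of
\[
\begin{pmatrix}B_0&1+D_2/s&C_1/s\\ C_2&B_1&1+D_0/s\\ s+D_1&C_0&B_2\end{pmatrix}.
\]
The characteristic polynomial of this matrix is
\[
\prod_j(z-B_j)-\sum_j(z-B_j)C_j\Bigl(1+\frac{D_j}s\Bigr)-s\prod_j\Bigl(1+\frac{D_j}s\Bigr)-\frac{C_0C_1C_2}s .
\]
It must equal the minimal polynomial $z^3-s-s^{-2}$ of $z$ over $\C(s)$. In particular $D_0D_1D_2=1$. Put $P_j=C_jD_j$ and $Q_j=1/D_j$, and let $\sigma_k$ denote the elementary symmetric functions. Comparing coefficients gives
\begin{equation}\label{toda}
\begin{gathered}
\sigma_1(B)=\sigma_1(P)=0,\qquad \sum B_jP_j=\sigma_1(Q)+\sigma_3(P),\\
\sigma_2(B)=\sum P_jQ_j,\qquad \sum B_jP_jQ_j=\sigma_2(Q)+\sigma_3(B).
\end{gathered}
\end{equation}
These equations are homogeneous when $P,B,Q$ have weights $1,2,3$. Let $\mathcal R\subset\C^9$ be defined by \eqref{toda} and $\sigma_3(Q)=1$.

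We have constructed a rational map $A_9\dashrightarrow\mathcal R$. It is generically injective. Indeed, $z$ is a simple eigenvalue, so the matrix determines the map $[\psi_0:\psi_1:\psi_2:s\psi_0]$. This is the map given by the base point free linear system $|L(3\infty)|$, so it determines $L$.

Pulling $L$ back by the generator of $\mu_9$ multiplies $B,C,D$ by $\zeta_9^{-1},\zeta_9^{-2},\zeta_9^{-3}$. So it multiplies $P,B,Q$ by $\xi,\xi^2,\xi^3$, where $\xi=\zeta_9^{-5}$.

\emph{Step 2: elimination.}
Write
\[
P_j=\omega^jp_1+\omega^{2j}p_2,\quad B_j=\omega^jb_1+\omega^{2j}b_2,\quad Q_j=q_0+\omega^jq_1+\omega^{2j}q_2 .
\]
Then \eqref{toda} is equivalent to
\begin{equation}\label{fourier}
\begin{gathered}
q_0=p_1b_2+p_2b_1-\tfrac13(p_1^3+p_2^3),\qquad b_1b_2+p_1q_2+p_2q_1=0,\\
3(q_1+p_2b_2)(q_2+p_1b_1)=b_1^3+b_2^3+3p_1p_2b_1b_2-(p_1^3+p_2^3)q_0 .
\end{gathered}
\end{equation}
On $p_1=0$, after eliminating $q_0$, there remain two equations in five variables. The first is irreducible and does not divide the second, as one sees by setting $p_2=b_1=b_2=0$. So they define a cone of dimension $3$, and $\mathcal R\cap\{p_1=0\}$ has dimension at most $2$. The same holds for $p_2$. Hence $p_1p_2$ does not vanish identically on $A_9$.

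Where $p_1p_2\ne0$, put
\[
\rho=\frac{p_1}{p_2},\quad x=\frac{b_1}{p_2^2},\quad y=\frac{b_2}{p_1^2},\quad
U=\frac{q_1+p_2b_2}{p_1^2p_2},\quad U'=\frac{q_2+p_1b_1}{p_1p_2^2}.
\]
Equations \eqref{fourier} give
\[
U+U'=x+y-xy,\qquad 9UU'=\frac{\phi(x)}r+r\phi(y)+9xy-3x-3y+2 .
\]
So $w=U-U'$ satisfies $w^2=F$. The values of $\rho,x,y,w$ determine $(P,B,Q)$ up to weighted scaling, and $\sigma_3(Q)=1$ fixes the scaling up to $\mu_9$. Thus the fibers of $\mathcal R\cap\{p_1p_2\neq0\}\to T$ are $\mu_9$-orbits.

It follows that $A_9/\mu_9\dashrightarrow T$ is generically injective, hence birational. It also follows that $A_9$ is birational to the unique three-dimensional component of $\mathcal R$. The substitution $j\mapsto-j$ preserves $\mathcal R$ and commutes with $\mu_9$. It exchanges the indices $1$ and $2$ of $p,b,q$, so it induces $\iota$ on $T$. Lemma \ref{inv} completes the proof.
\end{proof}

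The generic fiber of $\rho$ on $T$ is a double plane branched along a quartic. Each root of $\phi$ gives a pencil of conics on it, as follows. For a root $g$ of $\phi$ put
\begin{gather*}
\ell_g(x)=x/g-1,\qquad n_g(x)=3gx^2+3g^2x-1,\\
\Pi_g=n_g(x)+r\ell_g(y),\qquad \Pi_g^*=n_g(y)+\ell_g(x)/r,\\
a_g=3-2g-6g^2,\qquad c_g=2g^2-1,\qquad M_g=a_gxy+c_g(x+y).
\end{gather*}

\begin{lemma}\label{identity}
$M_g^2-F=\frac49\,\Pi_g\Pi_g^*$.
\end{lemma}

\begin{proof}
We have $g^3=g-\frac13$, that is, $3g^2+1/g=3$. This gives $\ell_gn_g=\phi$. So the terms containing $r$ agree, and it remains to show
\[
M_g^2=(x+y-xy)^2+\tfrac49\bigl(n_g(x)n_g(y)+\ell_g(x)\ell_g(y)-9xy+3x+3y-2\bigr).
\]
Both sides are symmetric in $x$ and $y$, and have no constant or linear term. The coefficients of $x^2y^2$, $x^2y$, $x^2$ and $xy$ agree because
\[
a_g^2=1+4g^2,\quad a_gc_g=2g^3-1,\quad c_g^2=1-\frac{4g}3,\quad 2c_g^2=4g^4+\frac4{9g^2}-2 .
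\]
These four relations follow from $g^3=g-\frac13$.
\end{proof}

Let $g,g',h$ be the three roots of $\phi$, so that $g+g'+h=0$ and $3gg'h=-1$. Let $k$ be an algebraic closure of $\C(\rho)$.

\begin{lemma}\label{sign}
There is a sign $\epsilon$ such that $M_g=\epsilon M_{g'}\ne0$ at every point of $k^2$ where $\Pi_g=\Pi_{g'}=0$.
\end{lemma}

\begin{proof}
Since $g^3-g'^3=g-g'$, the equation $g\Pi_g-g'\Pi_{g'}=0$ says
\[
r=3(g+g')x^2+3x-1=(1-x/h)(3h^2x-1).
\]
Then $\Pi_g=0$ says $ry=x(1-x/h)$. So solutions exist, and they satisfy $xy\ne0$ and $x+y=3h^2xy$. At these points
\[
M_g=(a_g+3h^2c_g)xy,\qquad M_{g'}=(a_{g'}+3h^2c_{g'})xy .
\]
By Lemma \ref{identity} both have square $F$, so the two constants in brackets agree up to a sign $\epsilon$. Suppose that they vanish. Then $a_g/c_g=a_{g'}/c_{g'}$. As $\phi$ is an irreducible cubic over $\Q$, this forces $a_g/c_g\in\Q$, which contradicts the formulas for $a_g$ and $c_g$.
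\end{proof}

\begin{proposition}\label{rat9}
$Y_9$ and $Y_{18}$ are rational.
\end{proposition}

\begin{proof}
By Lemma \ref{identity} we can define two functions on $T$ by
\[
\tau=\frac{3(M_g-w)}{2\Pi_g}=\frac{2\Pi_g^*}{3(M_g+w)},\qquad
\tau'=\frac{3(\epsilon M_{g'}+w)}{2\Pi_{g'}}=\frac{2\Pi_{g'}^*}{3(\epsilon M_{g'}-w)} .
\]
We claim that $\C(T)=\C(\rho,\tau,\tau')$. Let $S\subset\PP(1,1,1,2)$ be the projective double plane $w^2=F$ over $k$, and regard the polynomials $M,\Pi,\Pi^*$ as quadratic forms. We must show that $(\tau,\tau'):S\dashrightarrow\PP^1\times\PP^1$ has degree one.

The function $\tau$ is regular outside $\Gamma=\{\Pi_g=M_g+w=0\}$, and $\tau'$ is regular outside $\Gamma'=\{\Pi_{g'}=\epsilon M_{g'}-w=0\}$. By Lemma \ref{sign}, $\Gamma$ and $\Gamma'$ do not meet in the affine part of $S$. On the line at infinity, $\Pi_g$ restricts to $3gx^2$. So $\Gamma\cap\Gamma'$ is the single point $e$ at infinity with $x=w=0$.

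Near $e$ use the coordinates $x_1=x/y$, $y_1=1/y$, $w_1=w/y^2$. The equation of $S$ has the form
\[
\tfrac43ry_1+(\text{terms of order at least two})=0 .
\]
So $S$ is smooth at $e$, with local coordinates $x_1,w_1$, and $y_1$ vanishes to order two. In particular $F$ is not a square over $k$, so $S$ is irreducible. The forms $\Pi_g^*$ and $\Pi_{g'}^*$ do not vanish at $e$. Hence $1/\tau$ and $1/\tau'$ are regular at $e$, and their linear parts are non-zero multiples of
\[
a_gx_1+w_1\qquad\text{and}\qquad\epsilon a_{g'}x_1-w_1 .
\]
These are independent, because $a_g^2-a_{g'}^2=4(g^2-g'^2)\ne0$.

Therefore the closure of the graph of $(\tau,\tau')$ has exactly one point over $(\infty,\infty)$, and it is \'etale over $\PP^1\times\PP^1$ at that point. This proves the claim, and $Y_9$ is rational.

The involution $\iota$ fixes $M_g$, exchanges $\Pi_g$ and $\Pi_g^*$, and changes the sign of $w$; likewise for $g'$. So it sends $(\rho,\tau,\tau')$ to $(1/\rho,1/\tau,1/\tau')$. Applying $t\mapsto(t-1)/(t+1)$ to the three coordinates, we get generators $v_1,v_2,v_3$ of $\C(T)$ on which $\iota$ acts by $-1$. Thus $\C(Y_{18})=\C(v_1^2,v_2/v_1,v_3/v_1)$.
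\end{proof}

The last case follows from the model of Oguiso and Truong.

\begin{proposition}\label{rat18}
$Y_{18}'$ is rational.
\end{proposition}

\begin{proof}
Write the $i$-th factor of $E_\omega^3$ as $y_i^2=x_i^3-1$. By \cite[Lemma 2.4, Theorem 2.5]{OT15}, the map $([x_1:x_2:x_3],[y_1:y_2:y_3])$ identifies $E_\omega^3/\mu_6$ birationally with the hypersurface
\[
(x_3^3-x_1^3)(y_2^2-y_1^2)=(x_2^3-x_1^3)(y_3^2-y_1^2)
\]
in $\PP^2\times\PP^2$. This is a conic bundle over the first factor, with the section $[1:1:1]$. The generator $\gamma$ of $\mu_{18}/\mu_6$ acts by $([x_2:x_3:\omega x_1],[y_2:y_3:y_1])$. It acts faithfully on the base and preserves the section. So the generic fiber of $Y_{18}'\dashrightarrow\PP^2/\langle\gamma\rangle$ is a curve of genus zero with a rational point. The base is rational by Castelnuovo's theorem, and the result follows.
\end{proof}

\section{Non-rationality of $W$}

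Here we prove Theorem \ref{main} (3). Put $E=E_\omega$ and $G=\langle{\rm diag}(-\omega,-\omega,\omega^2)\rangle$. Let $S$ be the Kummer K3 surface of $E^2$. Then $E^3/G$ is birational to
\[
\overline W=(S\times E)/\langle\sigma\rangle,
\]
where $\sigma$ is induced by ${\rm diag}(\omega,\omega,\omega^2)$.

The fixed locus of $\sigma$ on $S$ consists of the exceptional curve over the origin and four points. So $\overline W$ is singular along three smooth rational curves, of transversal type $\frac13(1,1)$, and at twelve points of type $\frac13(1,1,2)$. Blow up the curves. At each of the points, take the weighted blow-up with weights $\frac13(1,1,2)$, and then blow up the resulting point of type $\frac12(1,1,1)$. We obtain a smooth projective threefold $W$. Its exceptional set is a disjoint union of rational ruled surfaces and of copies of $\mathbf F_2\cup_{\PP^1}\PP^2$, so it has no third cohomology.

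The group ${\rm SL}(2,\Z[\omega])$, acting on the first two factors of $E^3$, acts biregularly on $W$. An element with an eigenvalue of modulus greater than $1$ has positive entropy, by \cite[Remark 3.3]{OT15}. The matrix ${\rm diag}(1,1,\omega)$ gives an automorphism $\theta$ of $W$ commuting with this group.

\begin{lemma}
$W$ is rationally connected.
\end{lemma}

\begin{proof}
The group $G$ acts freely in codimension one and contains ${\rm diag}(\zeta_6,\zeta_6,\zeta_6^2)$, which has age $2/3<1$. So $W$ is uniruled, by the Reid--Tai criterion (see \cite{KL09}). The base $B$ of its maximal rationally connected fibration is not uniruled \cite{GHS03}. It is not a curve, since $G$ fixes no non-zero $1$-form.

Suppose that $B$ is a surface. A non-zero pluricanonical form on $B$ pulls back to a holomorphic, hence constant, tensor on $E^3$. So the components of the general fibers of $E^3\dashrightarrow B$ are translates of a $G$-stable elliptic curve $E'$. The group $G$ acts faithfully on $E^3/E'$, since its generator still has the eigenvalue $-\omega$ there. Hence a general translate of $E'$ maps birationally onto a fiber of $W\dashrightarrow B$. This is impossible, as these fibers are rational.
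\end{proof}

Let $\Lambda$ be $H^3(W,\Z)$ modulo torsion, with its cup product.

\begin{lemma}\label{H3}
(1) The group ${\rm SL}(2,\Z[\omega])$ acts on $\Lambda$ through its quotient ${\rm SL}(2,\Z[\omega]/2)\simeq\mathfrak A_5$. We have $H^{2,1}(W)=U_1\oplus U_5$, where $U_1$ is a trivial representation of dimension $1$ and $U_5$ is irreducible of dimension $5$. The automorphism $\theta$ acts on $U_1$ by $\omega^2$ and on $U_5$ by $\omega$.

(2) The cup product on $\Lambda^{\mathfrak A_5}$ takes only even values.
\end{lemma}

\begin{proof}
We have
\[
H^3(\overline W,\Z[\tfrac13])=\bigl(H^2(S,\Z)\otimes H^1(E,\Z)\otimes\Z[\tfrac13]\bigr)^\sigma .
\]
This is an orthogonal direct summand of $H^3(S\times E,\Z[\frac13])$, so it is unimodular. Its cup product is one third of that of $S\times E$. The pullback to $\Lambda\otimes\Z[\frac13]$ preserves the cup product. It is surjective over $\Q$, because the exceptional set has no third cohomology. So it is an isomorphism.

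Now $H^2(S,\C)$ is the sum of $H^2(E^2,\C)$ and the permutation representation on the sixteen $2$-torsion points of $E^2$. The automorphism $\sigma$ acts by $\omega^2$ on $H^{2,0}(S)$ and on $H^{1,0}(E)$, and trivially on $H^{1,1}(E^2)$. Hence $H^{2,1}(W)$ is the sum of
\[
U_1=H^{2,0}(S)\otimes H^{0,1}(E)\qquad\text{and}\qquad U_5=I\otimes H^{1,0}(E),
\]
where $I$ is the $\omega$-eigenspace of $\sigma$ in the permutation representation. The $2$-torsion points form a plane over the field $\Z[\omega]/2$ with four elements, which has five lines. So $I$ is induced from a non-trivial character of the stabilizer $\mathfrak A_4$ of a line. This is the irreducible representation of $\mathfrak A_5$ of dimension $5$. This proves (1).

It follows that $\Lambda^{\mathfrak A_5}$ lies in $T_S\otimes H^1(E,\Z)\otimes\Z[\frac13]$, where $T_S$ is the transcendental lattice of $S$. For a Kummer surface, $T_S$ is the transcendental lattice of the abelian surface with its form multiplied by $2$ \cite{Ni75}. This proves (2).
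\end{proof}

\begin{proposition}
$W$ is not rational.
\end{proposition}

\begin{proof}
The intermediate Jacobian $J$ of $W$ is a principally polarized abelian variety of dimension $6$. It is uniquely a product of indecomposable principally polarized factors $J_1,\dots,J_m$. Suppose that $W$ is rational. Then each $J_i$ is the Jacobian of a curve \cite{CG72}.

The group $\mathfrak A_5$ permutes the factors. If there were more than one orbit, then by Lemma \ref{H3} (1) one orbit would correspond to $U_1$. So $\Lambda^{\mathfrak A_5}$ would be unimodular, contrary to Lemma \ref{H3} (2). Hence the action is transitive and $m$ divides $6$. As $\mathfrak A_5$ has no subgroup of index $2$ or $3$, we have $m=6$ or $m=1$.

If $m=6$, the action on the factors is doubly transitive. Since $\theta$ commutes with it, $\theta$ preserves every factor, and acts on all six tangent lines by the same scalar. This contradicts Lemma \ref{H3} (1).

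If $m=1$, then $J$ is the Jacobian of a curve of genus $6$. By the Torelli theorem, $\theta$ comes from an automorphism of order $3$ of the curve. It fixes no non-zero $1$-form, so the quotient is $\PP^1$, and there are $8$ branch points. By the Chevalley--Weil formula, each of the two non-trivial eigenspaces on $1$-forms has dimension at least $8/3-1>1$. This again contradicts Lemma \ref{H3} (1).
\end{proof}

\section{Primitive automorphisms of torus quotients}

The next proposition, with Propositions \ref{rat7}, \ref{rat9}, \ref{rat18} and the rationality of $Y_4$ \cite{CT15} and $Y_6$ \cite{OT15}, proves Theorem \ref{main} (1).

\begin{proposition}\label{class}
Let $A/G$ be rationally connected, and let $\tilde f$ be an automorphism of $A$ which normalizes $G$ and induces a primitive map of $A/G$. Then $(A,G)$ is one of the pairs in \eqref{list}. Moreover, no eigenvalue of the linear part $u$ of $\tilde f$ is a root of unity.
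\end{proposition}

\begin{proof}
The group $G$ acts faithfully on the tangent space of $A$. It fixes no non-zero vector, because a rationally connected manifold has no non-zero holomorphic $1$-form. Choose $N>0$ such that $\tilde f^N$ commutes with $G$.

First, $u$ has infinite order. Otherwise a power of $\tilde f$ is a translation by a point fixed by the linear parts of $G$. Such points form a finite group. Then $\tilde f$ has finite order, so it preserves a non-constant rational function on $A/G$, contrary to primitivity.

Second, no abelian subvariety $B$ with $0<\dim B<3$ is stable under both $u$ and the linear parts of $G$. Otherwise $A/G\to(A/B)/G$ contradicts primitivity. Applying this to the identity component of $\ker(u^{kN}-1)$, $k\geq1$, gives the last assertion.

The isotypic components of the $\Q[G]$-module $H_1(A,\Q)$ define abelian subvarieties. By the second observation, $u$ permutes them transitively. If there is more than one, they are three elliptic curves, and $u$ has finite order. So there is only one. Hence the irreducible constituents of the tangent representation are Galois conjugate, and all have dimension $3$ or all have dimension $1$.

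In the first case $u^N$ is a scalar. It has modulus one, as $|\det u|=1$. All its eigenvalues on $H_1(A,\Z)$ then have modulus one, so it has finite order by Kronecker's theorem, which is impossible. Therefore $G$ is cyclic, of some order $m>1$, and all eigenvalues of a generator are primitive $m$-th roots of unity. We choose a fixed point of $G$ as the origin.

Now $H_1(A,\Z)$ is a torsion-free $\Z[\zeta_m]$-module, so $m\in\{2,3,4,6,7,9,14,18\}$. These rings are principal ideal domains, so the module is free. It follows that in the cases below $(A,G)$ is determined by the weights of a generator on the tangent space, provided that they are all equal when $m\le6$.

The non-trivial elements of $G$ have isolated fixed points. If they all had age at least $1$, then $A/G$ would have canonical singularities and Kodaira dimension $0$, by the Reid--Tai criterion (see \cite{KL09}). So some non-trivial element has age less than $1$. For $m\le6$ this leaves only the weights $(1,1,1)$ with $m=4$ or $6$. These give $Y_4$ and $Y_6$.

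In the remaining cases $G=\mu_n$ or $\pm\mu_n$, with $n=7$ or $9$. The weights of $\mu_n$ contain exactly one element of each pair $\{a,-a\}\subset(\Z/n)^\times$. Up to the choice of a generator, they are
\[
(1,2,3)\text{ or }(1,2,4)\ \text{ for }n=7,\qquad (1,2,4)\text{ or }(1,4,7)\ \text{ for }n=9 .
\]
For $n=7$ and the weights $(1,2,4)$, the non-trivial elements of $\pm\mu_7$ have ages $1$, $3/2$ and $2$. For $n=9$ and the weights $(1,4,7)$, the non-trivial elements of $\mu_9$ have ages $1$, $4/3$, $5/3$ and $2$. This excludes three of the eight possibilities. The other five are the last five pairs in \eqref{list}.
\end{proof}

The last two propositions prove Theorem \ref{main} (2).

\begin{proposition}
Each threefold in \eqref{list} has a group of automorphisms isomorphic to $\Z^2$ whose non-trivial elements are of Kummer type, primitive, of positive entropy, and satisfy $\lambda_1\ne\lambda_2$.
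\end{proposition}

\begin{proof}
In each case the ring of integers $\mathcal O$ of a totally real cubic field acts on $A$ and commutes with $G$. For the last five pairs take $\mathcal O=\Z[\zeta_n+\zeta_n^{-1}]$, with $n=7$ or $9$. For the first two, let either of these rings act through its regular representation on $\Z^3$.

Choose a subgroup $\Z^2\subset\mathcal O^\times$. It acts biregularly on the resolution of $A/G$. The eigenvalues of a non-trivial element on the tangent space of $A$ are its three real conjugates, say $|u_1|\ge|u_2|\ge|u_3|$. None of them is $\pm1$. Dynamical degrees do not change under generically finite equivariant maps \cite[Remark 3.3]{OT15}. So the induced automorphism has
\[
\lambda_1=u_1^2>1,\qquad\lambda_2=u_1^2u_2^2\ne\lambda_1 .
\]
It has positive entropy by the Gromov--Yomdin theorem. It is primitive, because an imprimitive birational selfmap of a threefold has $\lambda_1=\lambda_2$ \cite[Theorem 4.1 (2)]{OT15}.
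\end{proof}

\begin{proposition}
Let $(A,G,\tilde f)$ and $(A',G',\tilde f')$ be as in Proposition \ref{class}. Suppose that a birational map $\varphi:A/G\dashrightarrow A'/G'$ conjugates a non-trivial iterate of the first induced map to an iterate of the second. Then $(A,G)\simeq(A',G')$.
\end{proposition}

\begin{proof}
Let $Z\subset A\times A'$ be a component of the inverse image of the graph of $\varphi$ which dominates the graph. It is generically finite over $A$ and over $A'$, and it is preserved by $\Phi=(\tilde f^a,\tilde f'^b)$ for some $a\ne0$ and $b$.

No eigenvalue of the linear part of $\tilde f$ is a root of unity, so every non-trivial iterate of $\tilde f$ has a dense orbit. Hence no non-trivial iterate of $\Phi$ fixes a non-constant rational function on $Z$: the coefficients of its minimal polynomial over $\C(A)$ would be invariant, hence constant.

Let $B$ be the identity component of the group of translations preserving $Z$. By Ueno's theorem \cite[Theorem 10.9]{Ue75}, $Z/B$ is of general type, so $\Phi$ acts on it with finite order. Therefore $Z/B$ is a point, and $Z$ is a translate of an abelian subvariety.

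Thus $\varphi$ lifts to an affine isomorphism between the universal covers of $A$ and $A'$. Write $A/G=\C^3/\Gamma$ and $A'/G'=\C^3/\Gamma'$, using this isomorphism. The countable groups of affine maps $\Gamma$ and $\Gamma'$ have the same general orbits, so they are equal. Since $G$ and $G'$ contain no non-trivial translation, the lattices of $A$ and $A'$ are both the translation subgroup of $\Gamma$. The result follows.
\end{proof}

\begin{remark}
(1) One would like to know that \emph{every} rationally connected threefold with a primitive automorphism of positive entropy is rational. We do not prove this. By Theorem \ref{main}, it would follow if all such automorphisms were of Kummer type.

(2) By Theorem \ref{main} (3), the rationally connected quotients of abelian threefolds include both rational and non-rational varieties. It would be interesting to list the non-rational ones, and to decide whether $W$ is stably rational.
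\end{remark}

\end{document}
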